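\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title[Legendre--Hadamard systems with a Carleson condition]{The $L^p$ Dirichlet problem for Legendre--Hadamard systems with a Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

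\begin{abstract}
We consider second order systems in divergence form, with drift terms, above the graph of a Lipschitz function $\phi$. The only algebraic hypothesis is the Legendre--Hadamard condition. Let $\kappa$ be the square root of the Carleson norm of the oscillation of the coefficients plus the BMO norm of $\nabla\phi$. We prove that for small $\kappa$ the $L^p$ Dirichlet problem is well posed for all $1+C\kappa<p\le\infty$, in every dimension, and that the order of the lower endpoint is optimal. Without drift, the Regularity problem is solvable for $1<p<1/(C\kappa)$. Both results apply to the Lam\'e system for every Poisson ratio below $1/2$.

Smallness cannot be dispensed with. We construct real symmetric systems, and complex scalar equations, whose coefficients are arbitrarily close to the identity and have finite Carleson norm, but whose Dirichlet problem is solvable for no $p\in(1,\infty]$. Hence the Kenig--Pipher theorem does not extend to these classes.
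\end{abstract}
\maketitle

\section{Introduction}

The starting point of this paper is a theorem of Dindo\v s, Hwang and Mitrea \cite{DHM} on elliptic systems whose coefficients obey a Carleson measure condition. Let $n\ge2$, let $\phi:\R^{n-1}\to\R$ satisfy $\|\nabla\phi\|_{L^\infty}\le L$, and put
\begin{equation}\label{Omega}
\Omega=\{(x_0,x'):\,x_0>\phi(x')\},\qquad \delta(x)=\dist(x,\partial\Omega).
\end{equation}
For $u:\Omega\to\R^N$ we consider
\begin{equation}\label{ES}
\cL u=\di(A\nabla u)+B\nabla u=\big[\partial_i(A_{ij}^{\alpha\beta}\partial_ju_\beta)+B_i^{\alpha\beta}\partial_iu_\beta\big]_\alpha ,
\end{equation}
where $0\le i,j\le n-1$ and $1\le\alpha,\beta\le N$. The coefficients are real and measurable. Complex systems are included by separating real and imaginary parts.

The tensor $A$ is \emph{strongly elliptic} if $A\eta\cdot\eta\ge\lambda|\eta|^2$ for all matrices $\eta\in\R^{N\times n}$. We require this only for matrices of rank one. That is, we assume the \emph{Legendre--Hadamard} condition
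\begin{equation}\label{LH}
A_{ij}^{\alpha\beta}(x)\xi_i\xi_j\eta^\alpha\eta^\beta\ge\lambda|\xi|^2|\eta|^2\quad(\xi\in\R^n,\ \eta\in\R^N),\qquad |A(x)|\le\Lambda .
\end{equation}
The regularity of the coefficients is measured by the Carleson norm of
\begin{equation}\label{Car}
d\mu(x)=\Big[\Big(\osc_{B_{\delta(x)/2}(x)}A\Big)^2\delta(x)^{-1}+\Big(\sup_{B_{\delta(x)/2}(x)}|B|\Big)^2\delta(x)\Big]dx .
\end{equation}
Up to a constant, this measure is dominated by the one used in \cite{DHM}, namely
\begin{equation}\label{Car2}
d\mu'(x)=\Big[\Big(\sup_{B_{\delta(x)/2}(x)}|\nabla A|\Big)^2+\Big(\sup_{B_{\delta(x)/2}(x)}|B|\Big)^2\Big]\delta(x)\,dx .
\end{equation}

\noindent{\bf Example.} An isotropic elastic body with variable moduli $\boldsymbol\lambda,\boldsymbol\mu$ is governed by the Lam\'e operator
\begin{equation}\label{Lame}
\cL u=\di\big(\boldsymbol\lambda(x)(\di u)I+\boldsymbol\mu(x)(\nabla u+(\nabla u)^T)\big).
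\end{equation}
Its Poisson ratio is $\boldsymbol\lambda/(2\boldsymbol\lambda+2\boldsymbol\mu)$.

\medskip
Real scalar equations are well understood. Kenig and Pipher \cite{KP} proved that a finite Carleson norm gives solvability of the $L^p$ Dirichlet problem for some $p<\infty$. Any prescribed $p>1$ is reached when the Carleson norm and $L$ are small \cite{DPP}. For the Regularity problem see \cite{DPR,DHP,MPT}. Quantitative estimates for the elliptic measure in the small norm case are given in \cite{BTZ,BES}. For systems with constant coefficients, all $1<p<\infty$ are admissible in the half-space \cite{MMMM}. Domains whose normal has small BMO norm are treated in \cite{MMMMM} for constant coefficient systems that possess a distinguished coefficient tensor.

For systems with variable coefficients, the main theorem of \cite{DHM} gives the range
\[
2-\varepsilon<p<\tfrac{2(n-1)}{n-2}+\varepsilon .
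\]
It assumes that $L$ and $\|\mu'\|_{\mathcal C}$ are small, that $A_{0j}^{\alpha\beta}=\delta_{0j}\delta_{\alpha\beta}$, and that $A$ is strongly elliptic. Every system can be rewritten to satisfy the structural condition, but strong ellipticity may be lost in the process. For \eqref{Lame} this confines the result to Poisson ratios below $0.396$.

Under the same algebraic hypotheses, Dindo\v s \cite{D} obtained the same range with $\mu$ in place of $\mu'$. With $\mu'$ he raised the upper endpoint to $\frac{2(n-1)}{n-3}+\varepsilon$ (to $\infty$ when $n\le3$) and solved the Regularity problem for $p$ near $2$. Dindo\v s, Li and Pipher \cite{DLP} extrapolated to larger exponents under a $p$-ellipticity condition, which also governs the results of \cite{DP} for complex scalar equations. To our knowledge these are the best results available.

Our main result removes the structural condition, strong ellipticity and $p$-ellipticity. It has no upper restriction on $p$, and its lower endpoint tends to $1$. The notions involved are defined in Sections~\ref{S2} and~\ref{S3}.

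\begin{theorem}\label{T1}
Let $\Omega$ be as in \eqref{Omega}, let $a\in(0,1/L)$, and let $\cL$ satisfy \eqref{LH}. With $\mu$ as in \eqref{Car}, set
\[
\kappa=\|\mu\|_{\mathcal C}^{1/2}+\|\nabla\phi\|_{\BMO}.
\]
There is $C_0=C_0(n,N,\lambda,\Lambda,L)$ such that, if $C_0\kappa\le1/2$, then the $L^p$ Dirichlet problem is solvable whenever
\begin{equation}\label{range}
1+C_0\kappa<p\le\infty .
\end{equation}
That is, the energy solution with datum $f\in L^p(\partial\Omega;\R^N)$ satisfies
\begin{equation}\label{Main}
\|\tilde N_au\|_{L^p(\partial\Omega)}\le C\|f\|_{L^p(\partial\Omega)},\qquad C=C(n,N,\lambda,\Lambda,L,a,p).
\end{equation}
Moreover, for every $f\in L^p(\partial\Omega;\R^N)$ there is exactly one weak solution with $\tilde N_au\in L^p(\partial\Omega)$ and nontangential limit $f$, and it satisfies \eqref{Main}.
\end{theorem}

\noindent{\it Remark.} The case $p=\infty$ is a maximum principle of Agmon--Miranda type for the $L^2$ averages of $u$. The constant $L$ need not be small. Since $\|\nabla\phi\|_{\BMO}\le2L$, the case of small $L$ is included.

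\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, let $B=0$ and $1<p<1/(C_0\kappa)$. Then every energy solution whose datum has tangential gradient $\nabla_Tf\in L^p(\partial\Omega)$ satisfies
\[
\|\tilde N_a(\nabla u)\|_{L^p(\partial\Omega)}\le C\|\nabla_Tf\|_{L^p(\partial\Omega)},\qquad C=C(n,N,\lambda,\Lambda,L,a,p).
\]
\end{theorem}

For elasticity we obtain the whole elliptic range of the moduli.

\begin{corollary}\label{C1}
Let $\boldsymbol\lambda,\boldsymbol\mu\in L^\infty(\Omega)$ satisfy $\min\{\boldsymbol\mu,\boldsymbol\lambda+2\boldsymbol\mu\}\ge\mu_0>0$. Define $\kappa$ as in Theorem~\ref{T1}, with $B=0$ and with the pair $(\boldsymbol\lambda,\boldsymbol\mu)$ in place of $A$. Then the conclusions of Theorems~\ref{T1} and~\ref{T2} hold for \eqref{Lame}, with $C_0$ depending only on $n$, $L$, $\mu_0$, $\|\boldsymbol\lambda\|_{L^\infty}$ and $\|\boldsymbol\mu\|_{L^\infty}$.
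\end{corollary}

Apart from the value of $C_0$, neither the range \eqref{range} nor the smallness hypothesis can be improved.

\begin{theorem}\label{T3}
Let $n\ge2$, $\Omega=\R^n_+$ and $B=0$. There is $C=C(n)$ such that, for all small $\varepsilon>0$, there are tensors $A\in C^\infty(\R^n_+)$ with $|A-I|+\delta|\nabla A|\le C\varepsilon$ of each of the following kinds.
\begin{itemize}
\item[(i)] $A$ is real and symmetric, $N=1$, $\|\mu'\|_{\mathcal C}^{1/2}\le C\varepsilon$, and the $L^p$ Dirichlet problem is not solvable for $1<p\le1+\varepsilon/3$.
\item[(ii)] $A$ is real and symmetric, $N=2$, $\|\mu'\|_{\mathcal C}\le C$, and the $L^p$ Dirichlet problem is solvable for no $p\in(1,\infty]$.
\item[(iii)] $A$ is the matrix of a single complex equation, $\|\mu'\|_{\mathcal C}\le C$, and the $L^p$ Dirichlet problem is solvable for no $p\in(1,\infty]$.
\end{itemize}
\end{theorem}

Part (i) reflects the familiar behaviour of harmonic functions near a corner. Parts (ii) and (iii) show that the theorem of \cite{KP} fails beyond real scalar equations.

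\medskip
The algebraic hypotheses of \cite{DHM,D} come from an integration by parts that bounds the square function of $u$. We work instead with solutions $v$ of the adjoint system that vanish on part of the boundary. The distance from $v$ to linear functions decays from one scale to the next, up to an error given by the oscillation of the coefficients. This idea is due, for real scalar equations, to David, Li and Mayboroda \cite{DLM}, and it was applied to the Poisson kernel in \cite{BTZ,BES}. We prove the decay by compactness, in the manner of \cite{AL}.

The new step replaces positivity of the elliptic measure. Suitable averages of the conormal derivative of $v$ form an exact vector valued martingale. Combining this martingale with the excess, we build a supermartingale that yields a reverse H\"older inequality with exponent of order $1/\kappa$. The probabilistic tools are standard for BMO martingales \cite{Kaz}. The passage from reverse H\"older estimates to the Dirichlet problem by duality is also classical.

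The examples adapt the method of Caffarelli, Fabes and Kenig \cite{CFK} (see also \cite{FKP}), with a complex product that is stopped on a sparse family of intervals. They were suggested by the poor integrability of matrix valued stochastic exponentials \cite{J}. A different iteration on shrinking boundary sets was recently used by Mourgoglou \cite{Mou} to disprove solvability of the Neumann problem for real equations with large Carleson norm.

Section~\ref{S2} reduces matters to the half-space. Section~\ref{S3} deduces Theorem~\ref{T1} from an estimate for adjoint solutions, which is established in Sections~\ref{S4} and~\ref{S5}. Theorem~\ref{T2}, Theorem~\ref{T3} and Corollary~\ref{C1} are proved in Sections~\ref{S6}, \ref{S7} and~\ref{S8}.

\section{Definitions and background results}\label{S2}

Put $d=n-1$. Points of $\R^n_+$ are written $X=(t,x)$, and $e_0$ is the unit vector in the $t$ direction. We set
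\[
Q(x,r)=x+(-r,r)^d,\qquad T(x,r)=(0,r)\times Q(x,r),\qquad T_r=T(0,r).
\]
We write $M$ for the uncentered Hardy--Littlewood maximal operator on $\R^d$, and $M_s\psi=(M|\psi|^s)^{1/s}$. Suprema and oscillations are essential ones.

We regard $A$ and $B$ as linear maps on $\R^{N\times n}$, with transposes $A^T$ and $B^T$. The adjoint of $\cL$ is $\cL^*v=\di(A^T\nabla v-B^Tv)$, and $\cL^\sharp$ stands for either $\cL$ or $\cL^*$. The space $\dot W^{1,2}$ consists of the functions with square integrable gradient. Its subspace $\dot W^{1,2}_0$ of functions with zero trace is the closure of $C_0^\infty$. We often use Hardy's inequality $\|w/t\|_2\le2\|\partial_tw\|_2$, on $\R^n_+$ or on a box $T(x,r)$, for $w$ vanishing on $\{t=0\}$.

\subsection{Nontangential maximal functions}
For $Q\in\partial\Omega$ let $\Gamma_a(Q)=\{x:\,a(x_0-Q_0)>|x'-Q'|\}$ and
\[
\tilde N_au(Q)=\sup_{x\in\Gamma_a(Q)}\Big(\fint_{B_{\delta(x)/2}(x)}|u|^2\Big)^{1/2}.
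\]
We say that $u$ has \emph{nontangential limit} $f$ if, for a.e. $Q\in\partial\Omega$,
\[
\fint_{B_{\delta(x)/2}(x)}|u-f(Q)|^2\to0\quad\text{as }x\to Q\text{ within }\Gamma_a(Q).
\]
In the half-space we fix a parameter $b\ge4$ and use
\[
W(s,y)=(s/b,bs)\times Q(y,bs),\qquad \cN F(y)=\sup_{s>0}\Big(\fint_{W(s,y)}|F|^2\Big)^{1/2}.
\]

Constants depend on $n,N,\lambda,\Lambda,L$. In statements involving $\cN$ they may also depend on $b$ and on an exponent $q$. Smallness thresholds for $\kappa$ and for $q\kappa$ never depend on $b$ or $q$.

\subsection{The Carleson measure condition}
The norm $\|\mu\|_{\mathcal C}$ is the supremum of $\mu(\Omega\cap B_r(Q))/\sigma(\partial\Omega\cap B_r(Q))$ over $Q\in\partial\Omega$ and $r>0$, where $\sigma$ is surface measure. Put
\[
\omega(x)=\osc_{B_{\delta(x)/2}(x)}A+\delta(x)\sup_{B_{\delta(x)/2}(x)}|B|,
\]
so that $d\mu\approx\omega^2\delta^{-1}dx$. Let $Z_m(x)=\{y\in\Omega:\,|y-x|\le m\delta(x),\ \delta(y)\ge\delta(x)/m\}$. This set is covered by a connected family of boundedly many balls $B_{\delta(y)/4}(y)$. Each of them lies in $B_{\delta(z)/2}(z)$ for all $z\in B_{\delta(y)/8}(y)$. Therefore
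\begin{equation}\label{chain}
\osc_{Z_m(x)}A+\delta(x)\sup_{Z_m(x)}|B|\le C_m\Big(\fint_{Z_{m'}(x)}\omega^2\Big)^{1/2}\le C_m'\|\mu\|_{\mathcal C}^{1/2}
\end{equation}
for some $m'=m'(m,n,L)$. By Fubini's theorem, the size of $\|\mu\|_{\mathcal C}$ is thus unaffected, up to constants, by the choice of Whitney regions and by bi-Lipschitz changes of variables.

In $\R^n_+$, let $A_T$ denote the mean of $A$ over $T=T(x,r)$, and set
\[
\alpha(x,r)=\Big(\fint_{T}\big(|A-A_T|^2+t^2|B|^2\big)\Big)^{1/2}.
\]

\begin{definition}\label{DH}
An operator on $\R^n_+$ satisfies $(H_\kappa)$ if \eqref{LH} holds,
\begin{equation}\label{H1}
\int A\nabla w\cdot\nabla w\ge\lambda\int|\nabla w|^2\qquad(w\in\dot W^{1,2}_0),
\end{equation}
and, for all $x\in\R^d$ and $r>0$,
\begin{equation}\label{H2}
t|B|\le\kappa,\qquad\alpha(x,r)\le\kappa,\qquad\sum_{j\ge0}\fint_{Q(x,r)}\alpha(y,2^{-j}r)^2\,dy\le\kappa^2 .
\end{equation}
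\end{definition}

This condition is invariant under dilations and horizontal translations. When $B=0$ it is also invariant under transposition.

\begin{lemma}\label{LH2}
Let $\Omega=\R^n_+$ and $\|\mu\|_{\mathcal C}\le\kappa^2$. Then \eqref{H2} holds with $C\kappa$ in place of $\kappa$. If also \eqref{LH} holds and $\kappa$ is small, then \eqref{H1} holds with $\lambda/2$ in place of $\lambda$.
\end{lemma}

\begin{proof}
For a cube $P$ of side $\ell(P)$ let $W_P=(\ell(P)/2,\ell(P))\times P$ and
\[
\omega_P=\osc_{(\ell(P)/4,\ell(P))\times P}A+\ell(P)\sup_{W_P}|B| .
\]
Let $P,P'$ range over $Q=Q(x,r)$ and its dyadic descendants. The sets $W_P$ cover $T(x,r)$ up to a null set. On $W_P$ we have
\[
\big(|A-A_{W_Q}|+t|B|\big)^2\le C\Big(\sum_{P'\supset P}\omega_{P'}\Big)^2\le C\sum_{P'\supset P}\Big(\frac{\ell(P')}{\ell(P)}\Big)^{1/2}\omega_{P'}^2 .
\]
Since $\sum_{P\subset P'}|W_P|(\ell(P')/\ell(P))^{1/2}\le C|W_{P'}|$, integration and \eqref{chain} give
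\[
\alpha(x,r)^2\le Cr^{-n}\sum_{P'}\omega_{P'}^2|W_{P'}|\le Cr^{-n}\int_{T(x,Cr)}\omega^2 .
\]
The first two bounds in \eqref{H2} now follow from \eqref{chain}. For $s\le r$ we also obtain
\[
\fint_{Q(x,r)}\alpha(y,s)^2dy\le Cr^{-d}s^{-1}\int_{T(x,Cr)\cap\{t<Cs\}}\omega^2 .
\]
The sum of these quantities over $s=2^{-j}r$ is at most $Cr^{-d}\int_{T(x,Cr)}\omega^2t^{-1}\le C\kappa^2$.

To prove \eqref{H1}, choose $\chi\in C_0^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$. For $m\ge1$ and $\iota=(k,j)\in\mathbb Z\times\mathbb Z^d$ put
\[
\chi_\iota(t,x)=\chi\Big(\frac{\log t}m-k\Big)\prod_{i=1}^d\chi\Big(\frac{x_i}{me^{m(k+1)}}-j_i\Big).
\]
Then $\sum\chi_\iota^2=1$ and $\sum|\nabla\chi_\iota|^2\le C(mt)^{-2}$. By \eqref{chain}, $A$ oscillates by at most $C_m\kappa$ on the support of $\chi_\iota$. For $w\in C_0^\infty(\R^n_+)$, freezing the coefficients and using Plancherel's theorem gives
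\[
\int A\nabla(\chi_\iota w)\cdot\nabla(\chi_\iota w)\ge(\lambda-C_m\kappa)\int|\nabla(\chi_\iota w)|^2 .
\]
Sum over $\iota$. The mixed terms cancel because $\sum\chi_\iota\nabla\chi_\iota=0$. If $C_m\kappa\le\lambda$, we get
\[
\int A\nabla w\cdot\nabla w\ge(\lambda-C_m\kappa)\int|\nabla w|^2-\frac{C}{m^2}\int\frac{|w|^2}{t^2}.
\]
Apply Hardy's inequality, and take first $m$ large and then $\kappa$ small.
\end{proof}

\subsection{Pullback transformation}\label{SS:PT}
Fix an even function $P\ge0$ in $C_0^\infty(B_1)$ with integral $1$, and write $P_t=t^{-d}P(\cdot/t)$. For Lipschitz $\psi$, the full Hessian of $P_t*\psi(x)$ has the form $t^{-1}\Psi_t*\nabla\psi$, with $\Psi\in C_0^\infty$ of mean zero. Recall the Fefferman--Stein estimate \cite[Chapter IV]{St}: $|\Psi_t*g|^2\,dx\,dt/t$ has Carleson norm at most $C_\Psi\|g\|^2_{\BMO}$. Apply it also to the higher derivatives, which have the same form, and use the Sobolev embedding on Whitney balls. This gives
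\begin{equation}\label{FS}
\Big\|\Big(\osc_{B_{t/2}(X)}\nabla(P_t*\psi)\Big)^2\frac{dX}t\Big\|_{\mathcal C}\le C\|\nabla\psi\|^2_{\BMO}.
\end{equation}

We use the Dahlberg--Kenig--Ne\v cas--Stein map
\[
\rho(t,x)=\big((1+L)t+P_t*\phi(x),\,x\big).
\]
Since $|\partial_tP_t*\phi|\le L$, it is a bi-Lipschitz map of $\R^n_+$ onto $\Omega$. The function $u\circ\rho$ solves a system of the form \eqref{ES}, with coefficients
\[
(\det D\rho)\,(D\rho)^{-1}(A\circ\rho)(D\rho)^{-T}\quad\text{and}\quad(\det D\rho)\,(B\circ\rho)(D\rho)^{-T}.
\]
Here $D\rho$ acts on the indices $i,j$. Condition \eqref{LH} persists with constants depending on $L$, and so does the condition $B=0$. By \eqref{chain} and \eqref{FS}, the new measure \eqref{Car} has norm at most $C\kappa^2$, where $\kappa$ is as in Theorem~\ref{T1}. By Lemma~\ref{LH2}, the new operator satisfies $(H_{C\kappa})$, with new constants $\lambda,\Lambda$, if $\kappa$ is small.

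Finally, choose $b=b(n,a,L)$ so large that
\begin{equation}\label{cones}
\rho^{-1}\big(B_{\delta(x)/2}(x)\big)\subset W(\delta(x),y)\quad\text{whenever }x\in\Gamma_a(\rho(0,y)).
\end{equation}
Then $\tilde N_aF(\rho(0,y))\le C\cN(F\circ\rho)(y)$. From here until the end of Section~\ref{S6} we work in $\R^n_+$ and assume $(H_\kappa)$ with $\kappa$ small.

\subsection{Basic estimates}
\begin{lemma}[Caccioppoli inequality]\label{Cacc}
Let $\eta$ be Lipschitz with compact support in $\overline{\R^n_+}$. Let $z\in W^{1,2}$ solve $\cL^\sharp z=\di F$ near $\operatorname{supp}\eta$, and suppose that $z$ vanishes on $\{t=0\}$ there. Then
\[
\|\nabla(\eta z)\|_2\le C\|z\otimes\nabla\eta\|_2+C\|\eta F\|_2 .
\]
Only the bound for $|A|$, \eqref{H1} and the smallness of $t|B|$ are needed.
\end{lemma}

\begin{proof}
Put $G=\nabla(\eta z)$ and $Z=z\otimes\nabla\eta$. Then $\eta\nabla z=G-Z$ and $\nabla(\eta^2z)=\eta(G+Z)$. Test the equation with $\eta^2z$. The principal term is $\int A(G-Z)\cdot(G+Z)$, or the same with $A^T$. By \eqref{H1} it is at least $\frac\lambda2\|G\|_2^2-C\|Z\|_2^2$. By Hardy's inequality, the remaining terms are at most $(2\kappa\|G\|_2+\|\eta F\|_2)(\|G\|_2+\|Z\|_2)$.
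\end{proof}

We also use classical boundary regularity for constant coefficients \cite{ADN}. Let $A_0$ be constant and satisfy \eqref{LH}. If $z_0\in W^{1,2}(T_1)$ solves $\di(A_0\nabla z_0)=0$ and vanishes on $\{t=0\}$, then
\begin{equation}\label{const}
\sup_{T_{3/4}}\big(|\nabla z_0|+|\nabla^2z_0|\big)\le C\|\nabla z_0\|_{L^2(T_1)} .
\end{equation}

\section{The $L^p$-Dirichlet problem}\label{S3}

The form
\[
\cB[u,w]=\int A\nabla u\cdot\nabla w-(B\nabla u)\cdot w
\]
is bounded on $\dot W^{1,2}\times\dot W_0^{1,2}$. By \eqref{H1} and Hardy's inequality it is coercive on $\dot W^{1,2}_0$. Let $\dot B^{2,2}_{1/2}$ be the space of traces of $\dot W^{1,2}$. By the Lax--Milgram lemma, each $f\in\dot B^{2,2}_{1/2}$ is the trace of a unique solution $u\in\dot W^{1,2}$ of $\cL u=0$, called the \emph{energy solution}. The same holds in $\Omega$, by means of $\rho$.

\begin{definition}[\cite{DHM}]
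The $L^p$ Dirichlet problem is \emph{solvable} if there is $C$ such that $\|\tilde N_au\|_{L^p}\le C\|f\|_{L^p}$ for all energy solutions with data $f\in L^p\cap\dot B^{2,2}_{1/2}$.
\end{definition}

Write $\cG v=|\nabla v|+|v|/t$. Let $S_0=Q(0,1)$ and $S_k=Q(0,2^k)\setminus Q(0,2^{k-1})$ for $k\ge1$. The following estimate is proved in Section~\ref{S5}.

\begin{proposition}\label{Green}
There is $c_0>0$ with the following property. Let $q\ge2$ and $q\kappa\le c_0$. Let $g$ be supported in $W(1,0)$ with $\|g\|_2\le1$, and let $v\in\dot W_0^{1,2}$ solve $\cB[w,v]=\int g\cdot w$ for all $w\in\dot W_0^{1,2}$. Then $\fm=\cN(\cG v)$ satisfies
\begin{equation}\label{mol}
\Big(\fint_{S_k}\fm^q\Big)^{1/q}\le C2^{-k(d+3/4)}\qquad(k\ge0).
\end{equation}
\end{proposition}

Any $\fm$ satisfying \eqref{mol} lies in $L^1\cap L^q$. By H\"older's inequality it also satisfies
\begin{equation}\label{Sigma}
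\int\fm|f|\le C\,\Sigma f(1,0),\quad\text{where}\quad\Sigma f(s,y)=\sum_{k\ge0}2^{-3k/4}\Big(\fint_{Q(y,2^ks)}|f|^{q'}\Big)^{1/q'} .
\end{equation}
Note that $\Sigma f(s,y)\le CM_{q'}f(y)$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Given $p$ as in \eqref{range}, define $q\ge2$ by $q'=\min\{2,(1+p)/2\}$. Then $q'<p$ and $q\kappa\le4/C_0$. So if $C_0$ is large, Proposition~\ref{Green} applies to the pulled back operator. We use the same letters for functions on $\Omega$ and for their pullbacks.

\smallskip\noindent{\it Step 1: a duality inequality.}
Let $u\in W^{1,2}_{\rm loc}(\R^n_+)$ solve $\cL u=0$, and let $g,v,\fm$ be as in Proposition~\ref{Green}. If $\zeta\in C_0^\infty(\R^n_+)$ equals $1$ on $W(1,0)$, then $\int g\cdot u=\cB[\zeta u,v]-\cB[u,\zeta v]$. All terms without a derivative of $\zeta$ cancel, so
\begin{equation}\label{comm}
\Big|\int g\cdot u\Big|\le C\int|\nabla\zeta|\,(|u|+t|\nabla u|)\,\cG v .
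\end{equation}
Fix $c\in(0,1/8]$ so small that $\rho(B_{2ct}(X))\subset B_{\delta(\rho(X))/2}(\rho(X))$ for all $X$. Put
\[
U(X)^2=\fint_{B_{2ct}(X)}|u|^2,\qquad V(X)^2=\fint_{B_{ct}(X)}(\cG v)^2,\qquad K(t)=\int_{\R^d}U(t,y)V(t,y)\,dy .
\]
Fubini's theorem, the Cauchy--Schwarz inequality and Lemma~\ref{Cacc} give
\[
\frac1s\int_{\{s<t<2s\}}(|u|+t|\nabla u|)\,\cG v\le C\sup_{s/2<t<4s}K(t).
\]
Suppose that $K$ is locally bounded on $(0,\infty)$, as it will be in both applications below. In \eqref{comm} take $\zeta=\zeta_0(t)\chi(x/R')$, where $\chi$ is a bump function equal to $1$ near $0$. Here $\zeta_0$ increases from $0$ to $1$ on $(s,2s)$ and decreases to $0$ on $(R,2R)$. Let $R'\to\infty$, and then let $s\to0$ and $R\to\infty$. We obtain
\begin{equation}\label{dual}
\Big|\int g\cdot u\Big|\le C\limsup_{t\to0}K(t)+C\limsup_{t\to\infty}K(t).
\end{equation}
Since $\|\cG v\|_2\le C$, we also have
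\begin{equation}\label{V}
V(t,y)\le C\min\{\fm(y),t^{-n/2}\},\qquad\|V(t,\cdot)\|_2\le Ct^{-1/2}\|\cG v\|_{L^2((t/2,\infty)\times\R^d)} .
\end{equation}

\smallskip\noindent{\it Step 2: energy solutions.}
Let $u$ be an energy solution with datum $f\in L^p+L^\infty$. By the trace and Poincar\'e inequalities,
\[
U(t,y)\le C\fint_{Q(y,2t)}|f|+Ct\Big(\fint_{T(y,2t)}|\nabla u|^2\Big)^{1/2}=:U_1(t,y)+U_2(t,y).
\]
We have $\|U_2(t,\cdot)\|_2\le Ct^{1/2}\|\nabla u\|_2$. Since $\fm\in L^2$, \eqref{V} shows that $\int U_2V\,dy$ is bounded and tends to $0$ both as $t\to0$ and as $t\to\infty$.

Next, $U_1V\le C\fm\,Mf$, which is integrable because $\fm\in L^1\cap L^{p'}$. By dominated convergence, $\int U_1V\,dy\to0$ as $t\to\infty$, and its upper limit as $t\to0$ is at most $C\int\fm|f|$.

Now use \eqref{dual} and \eqref{Sigma}, take the supremum over $g$, and rescale. As constants are solutions, we find
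\begin{equation}\label{point}
\Big(\fint_{W(s,y)}|u-\bc|^2\Big)^{1/2}\le C\,\Sigma(f-\bc)(s,y)\qquad(s>0,\ y\in\R^d,\ \bc\in\R^N).
\end{equation}
In particular $\cN u\le CM_{q'}f$. Since $p>q'$, this and \eqref{cones} prove \eqref{Main}.

\smallskip\noindent{\it Step 3: existence.}
Given $f\in L^p$, take $f_j\in C_0^\infty$ converging to $f$ in $L^p$ if $p<\infty$, and boundedly a.e. if $p=\infty$. Then $\Sigma(f_j-f)(s,y)\to0$ for all $(s,y)$. By \eqref{point} and Lemma~\ref{Cacc}, the energy solutions $u_j$ converge in $W^{1,2}_{\rm loc}(\R^n_+)$ to a solution $u$. This solution satisfies \eqref{point}, and hence \eqref{Main}.

Let $y$ be an $L^{q'}$-Lebesgue point of $f$ with $M_{q'}f(y)<\infty$. By dominated convergence, $\Sigma(f-f(y))(s,y)\to0$ as $s\to0$. So \eqref{point} with $\bc=f(y)$, together with \eqref{cones}, shows that $u$ has nontangential limit $f$.

\smallskip\noindent{\it Step 4: uniqueness.}
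Let $u$ be a solution with $\tilde N_au\in L^p$ and nontangential limit $0$. The point $\rho(t,y)$ lies on the axis of $\Gamma_a(\rho(0,y))$. Hence $U(t,y)\le C\tilde N_au(\rho(0,y))$, and $U(t,y)\to0$ as $t\to0$ for a.e. $y$. By \eqref{V} and dominated convergence, $K$ is bounded and tends to $0$ at both ends of $(0,\infty)$. Thus \eqref{dual} gives $u=0$ in $W(1,0)$. Dilating and translating, we conclude that $u\equiv0$.
\end{proof}

\section{Estimates for the excess of a solution}\label{S4}

For $v\in W^{1,2}(T(x,r))$ put $\bb(x,r)=\fint_{T(x,r)}\partial_tv$ and
\[
H(x,r)^2=\fint_{T(x,r)}|\nabla v|^2,\qquad E(x,r)^2=\fint_{T(x,r)}|\nabla v-\bb(x,r)\otimes e_0|^2 .
\]
Then $H^2=E^2+|\bb|^2$. The \emph{excess} $E$ can only increase if $\bb(x,r)$ is replaced by another vector.

\begin{lemma}\label{approx}
For each $\theta\in(0,1/4]$ there is $\kappa_\theta>0$ such that the following holds for $\kappa\le\kappa_\theta$. Let $z\in W^{1,2}(T_1)$ vanish on $\{t=0\}$ and solve $\cL^\sharp z=\di F$. Put $\mathcal E=\|\nabla z\|_{L^2(T_1)}+\kappa_\theta^{-1}\|F\|_{L^2(T_1)}$. Then for each $y\in Q(0,1/4)$ there is $\bc\in\R^N$ with
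\[
|\bc|\le C\mathcal E,\qquad\Big(\fint_{T(y,2\theta)}|z-t\bc|^2\Big)^{1/2}\le C\theta^2\mathcal E ,
\]
where $C$ is independent of $\theta$.
\end{lemma}

\begin{proof}
Normalize $\mathcal E=1$. Let $\mathcal Z$ be the set of all $z_0$ as in \eqref{const} with $\|\nabla z_0\|_{L^2(T_1)}\le1$, for all admissible $A_0$. We claim that for small $\kappa_\theta$ some $z_0\in\mathcal Z$ satisfies $\|z-z_0\|_{L^2(T_1)}\le\theta^{2+n/2}$.

If not, there are operators satisfying $(H_{1/k})$, data with $\|F_k\|_2\le1/k$, and solutions $z_k$ with $\|\nabla z_k\|_2\le1$, whose distance to $\mathcal Z$ exceeds $\theta^{2+n/2}$. Along a subsequence, $z_k$ converges weakly in $W^{1,2}(T_1)$ and strongly in $L^2(T_1)$. Since $\alpha(0,1)\le1/k$, we may assume that the leading coefficients converge in $L^2(T_1)$ to a constant tensor satisfying \eqref{LH}. The drifts tend to $0$ uniformly on compact subsets of $T_1$. So the limit of $z_k$ belongs to $\mathcal Z$, a contradiction.

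Now take $\bc=\partial_tz_0(0,y)$. By \eqref{const} and Taylor's formula, $|\bc|\le C$ and $|z_0-t\bc|\le C\theta^2$ in $T(y,2\theta)\subset T_{3/4}$. The lemma follows.
\end{proof}

\begin{lemma}\label{decay}
There is $\theta\in\{2^{-2},2^{-3},\dots\}$ such that the following holds for small $\kappa$. Let $v\in W^{1,2}(T(x,r))$ vanish on $\{t=0\}$.
\begin{itemize}
\item[(a)] If $\cL^\sharp v=0$, then $H(x,s)\le C(r/s)^{1/4}H(x,r)$ for $0<s\le r$.
\item[(b)] If $\cL^*v=0$, then for all $y\in Q(x,r/4)$,
\[
E(y,\theta r)\le\tfrac12E(x,r)+C\alpha(x,r)H(x,r).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Assume $(x,r)=(0,1)$, and write $E,H,\alpha,\bb$ for the values at $(0,1)$.

For (a), Lemma~\ref{approx} with $F=0$ gives $\fint_{T_{2\theta}}|v|^2\le C\theta^2H^2$. By Lemma~\ref{Cacc}, $H(0,\theta)\le C'H$, with $C'$ independent of $\theta$. Choose $\theta$ with $C'\le\theta^{-1/4}$ and iterate.

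For (b), observe that for any $\bc\in\R^N$,
\[
\cL^*(v-t\bc)=\di F_{\bc},\qquad F_{\bc}=tB^T\bc-(A-A_{T_1})^T(\bc\otimes e_0),
\]
and that $\|F_{\bc}\|_{L^2(T_1)}\le C\alpha|\bc|$. Apply Lemma~\ref{approx} to $z=v-t\bb$. Here $\mathcal E\le CE+C_\theta\alpha H$, so the resulting vector $\bc$ satisfies $|\bb+\bc|\le C_\theta H$. Lemma~\ref{Cacc} applied to $v-t(\bb+\bc)$ in $T(y,2\theta)$ gives
\[
E(y,\theta)\le C\theta\mathcal E+C_\theta\alpha|\bb+\bc|\le C''\theta E+C_\theta\alpha H ,
\]
with $C''$ independent of $\theta$. Require also that $C''\theta\le1/2$.
\end{proof}

We fix this $\theta$ and turn to the conormal derivative. Let $\xi_0,\xi_1,\dots$ be independent random vectors, uniformly distributed in $Q(0,1/4)$. Let $\varphi$ be the density of $\sum_{k\ge0}\theta^k\xi_k$.

The function $\varphi$ is Lipschitz, because the density of $\xi_0+\theta\xi_1$ is. It is supported in $\overline{Q(0,1/3)}$. It equals $2^d$ on $Q(0,1/6)$, because the coordinates of $\sum_{k\ge1}\theta^k\xi_k$ are at most $1/12$ in size. With $\varphi_r=r^{-d}\varphi(\cdot/r)$, the definition gives
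\begin{equation}\label{refine}
\varphi_r(y-x)=\EE\,\varphi_{\theta r}(y-x-r\xi_0).
\end{equation}

Let $\cL^*v=0$ in $T(x,r)$, with $v=0$ on $\{t=0\}$. The field $J=A^T\nabla v-B^Tv$ is square integrable and divergence free. We define an average of its normal trace by
\[
h(x,r)=-\int J\nabla\psi_{x,r}\in\R^N,\qquad\psi_{x,r}(t,y)=(1-t/r)_+\,\varphi_r(y-x).
\]

\begin{lemma}\label{flux}
Let $\kappa$ be small, and write $E,H,\alpha,h$ for the values at $(x,r)$. Then
\begin{gather}
h=\EE\,h(x+r\xi_0,\theta r),\label{mean}\\
|h|\le CH,\qquad H\le C(|h|+E),\label{comp}\\
|h(y,\theta r)-h|\le C(E+\alpha H)\qquad(y\in Q(x,r/4)).\label{incr}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{refine}, the Lipschitz function $\psi_{x,r}-\EE\psi_{x+r\xi_0,\theta r}$ vanishes on the whole boundary of $T=T(x,r)$. Testing $\di J=0$ with it gives \eqref{mean}.

Let $\bb=\bb(x,r)$ and $\bar J=A_T^T(\bb\otimes e_0)$. Then
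\[
J-\bar J=A^T(\nabla v-\bb\otimes e_0)+(A-A_T)^T(\bb\otimes e_0)-(tB^T)(v/t).
\]
The Cauchy--Schwarz and Hardy inequalities give $\fint_T|J-\bar J|\le C(E+\alpha H)$.

If $\psi$ is $\psi_{x,r}$ or $\psi_{y,\theta r}$, then $-\int\bar J\nabla\psi=\bar Je_0$ and $|\nabla\psi|\le Cr^{-n}\mathbf 1_T$. Hence both $h$ and $h(y,\theta r)$ are within $C(E+\alpha H)$ of $\bar Je_0$. This proves \eqref{incr} and the first inequality in \eqref{comp}.

By \eqref{LH}, $\bar Je_0\cdot\bb\ge\lambda|\bb|^2$. Therefore $H\le E+|\bb|\le C(|h|+E+\kappa H)$, and the last term can be absorbed.
\end{proof}

\section{Bounds for the nontangential maximal function of the gradient}\label{S5}

The next reverse H\"older inequality is the heart of the paper.

\begin{proposition}\label{RH}
There are $c_0,C>0$, depending only on $n,N,\lambda,\Lambda$, with the following property. Let $q\ge2$ and $q\kappa\le c_0$. If $v\in W^{1,2}(T(x,r))$ solves $\cL^*v=0$ and vanishes on $\{t=0\}$, then
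\[
\Big(\fint_{Q(x,r/6)}\ \sup_{0<s\le r/2}H(y,s)^q\,dy\Big)^{1/q}\le C\sqrt q\,H(x,r).
\]
\end{proposition}

\begin{proof}
Put $r_k=\theta^kr$, $x_0=x$ and $x_{k+1}=x_k+r_k\xi_k$. The boxes $T(x_k,r_k)$ are nested. Write $E_k,H_k,h_k,\alpha_k$ for the values at $(x_k,r_k)$, and $\EE_k$ for the conditional expectation given $\xi_0,\dots,\xi_{k-1}$. By \eqref{mean}, the increments $d_k=h_{k+1}-h_k$ satisfy $\EE_kd_k=0$.

\smallskip\noindent{\it Step 1: the accumulated oscillation.}
Let $j>k$. Given $\xi_0,\dots,\xi_{k-1}$, the point $x_j$ lies in $Q(x_k,r_k)$ and has density at most $(2/r_k)^d$. So \eqref{H2} gives
\[
\EE_k\sum_{j\ge k}\alpha_j^2\le K:=(1+4^d)\kappa^2 .
\]
Let $\mathcal V=\sum_{j\ge0}\alpha_j^2$. Then $\mathcal V^m\le m!\sum_{j_1\le\dots\le j_m}\alpha_{j_1}^2\cdots\alpha_{j_m}^2$, and successive conditioning yields $\EE\mathcal V^m\le m!K^m$. Hence
\begin{equation}\label{JN}
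\EE\,e^{\tau\mathcal V}\le2\quad\text{whenever }\tau\ge0\text{ and }\tau K\le1/2 .
\end{equation}

\smallskip\noindent{\it Step 2: a supermartingale.}
By Lemma~\ref{decay}(b) and Lemma~\ref{flux}, there is $C_1\ge1$ such that
\begin{equation}\label{three}
H_k^2\le C_1\Phi_k,\qquad|d_k|^2\le C_1(E_k^2+\alpha_k^2\Phi_k),\qquad E_{k+1}^2\le\tfrac12E_k^2+C_1\alpha_k^2\Phi_k
\end{equation}
for any $\Phi_k\ge|h_k|^2+E_k^2$. We take
\[
\Phi_k=|h_k|^2+9C_1q\,E_k^2 .
\]
If $\Phi_k=0$, then $\Phi_{k+1}=0$. Otherwise put $e_k^2=E_k^2/\Phi_k$ and $Z_k=2h_k\cdot d_k/\Phi_k$. By \eqref{three},
\[
\frac{\Phi_{k+1}}{\Phi_k}\le1+Z_k+C_1(e_k^2+\alpha_k^2)-\tfrac92C_1q\,e_k^2+9C_1^2q\,\alpha_k^2 .
\]
Moreover $\EE_kZ_k=0$ and $Z_k^2\le4C_1(e_k^2+\alpha_k^2)$.

A random variable $Z$ with mean zero and $|Z|\le\ell$ satisfies $\EE e^Z\le\cosh\ell\le e^{\ell^2/2}$. Hence
\[
\EE_ke^{2qZ_k}\le\exp\big(8C_1q^2(e_k^2+\alpha_k^2)\big).
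\]
Using $1+s\le e^s$ and $2q\le q^2$, we obtain
\[
\EE_k\Big(\frac{\Phi_{k+1}}{\Phi_k}\Big)^{2q}\le\exp\big(9C_1q^2(e_k^2+\alpha_k^2)-9C_1q^2e_k^2+18C_1^2q^2\alpha_k^2\big)=e^{C_2q^2\alpha_k^2},
\]
where $C_2=9C_1+18C_1^2$. The terms containing the excess have cancelled. Consequently
\[
Y_k=\Phi_k^{2q}\exp\Big(-C_2q^2\sum_{j<k}\alpha_j^2\Big)
\]
is a nonnegative supermartingale. By Doob's inequality, $Y^*=\sup_kY_k$ exceeds $sY_0$ with probability at most $1/s$. So $\EE(Y^*)^{1/2}\le2Y_0^{1/2}=2\Phi_0^q$.

Choose $c_0$ so small that $C_2q^2K\le1$ and that the lemmas of Section~\ref{S4} apply. The Cauchy--Schwarz inequality and \eqref{JN} give
\[
\EE\sup_k\Phi_k^{q/2}\le\big(\EE(Y^*)^{1/2}\big)^{1/2}\big(\EE\,e^{C_2q^2\mathcal V/2}\big)^{1/2}\le2\Phi_0^{q/2}.
\]
Since $\Phi_0\le CqH_0^2$, it follows that $(\EE\sup_kH_k^q)^{1/q}\le C\sqrt q\,H_0$.

\smallskip\noindent{\it Step 3: return to the boundary.}
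The limit $x_\infty=\lim x_k$ has density $\varphi_r(\cdot-x)$, which equals $(2/r)^d$ on $Q(x,r/6)$. Also, $x_\infty\in\overline{Q(x_k,r_k/3)}$ for every $k$. If $r_{k+1}/2<s\le r_k/2$, then $T(x_\infty,s)\subset T(x_k,r_k)$, so $H(x_\infty,s)\le CH_k$. The proposition follows from Step 2.
\end{proof}

We now combine this local estimate with decay at infinity.

\begin{lemma}\label{far}
Let $q\ge2$ and $q\kappa\le c_0$. Suppose that $v\in\dot W_0^{1,2}$ satisfies
\begin{gather}
|\cB[w,v]|\le C\|\nabla w\|_{L^2(T_b)}\qquad(w\in\dot W_0^{1,2}),\label{src}\\
\Big\|\sup_{0<s\le1/(2b)}H(\cdot,s)\Big\|_{L^q(Q(y,1))}\le C\qquad(y\in\R^d).\label{near}
\end{gather}
Then $\fm=\cN(\cG v)$ satisfies \eqref{mol}.
\end{lemma}

\begin{proof}
Coercivity and \eqref{src} give $\|\cG v\|_2\le C$. We claim that
\begin{equation}\label{tail}
\|\cG v\|_{L^2(\R^n_+\setminus T_R)}\le CR^{1/4-n/2}\qquad(R>0).
\end{equation}
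Only $R\ge b$ needs proof. Let $G_1,G_2$ vanish on $T_R$ and have $L^2$ norm at most $1$. Solve
\[
\cB[z,w]=\int G_1\cdot\nabla w+G_2\cdot w/t\qquad(w\in\dot W_0^{1,2})
\]
for $z\in\dot W_0^{1,2}$. Then $\|\nabla z\|_2\le C$ and $\cL z=0$ in $T_R$. By \eqref{src} and Lemma~\ref{decay}(a),
\[
\Big|\int G_1\cdot\nabla v+G_2\cdot v/t\Big|=|\cB[z,v]|\le C\|\nabla z\|_{L^2(T_b)}\le CR^{1/4-n/2}.
\]
This proves \eqref{tail}.

The region $W(s,y)$ is contained in $T(y,bs)$ and is disjoint from $T_{s/b}$. Hardy's inequality and \eqref{tail} therefore give, for every $s_0>0$,
\begin{equation}\label{split}
\fm(y)\le C\sup_{0<s\le s_0}H(y,s)+Cs_0^{1/4-n}.
\end{equation}
For $2^k<8b$, estimate \eqref{mol} follows from \eqref{near} and \eqref{split} with $s_0=1/(2b)$.

Let $R=2^k\ge8b$ and $x\in S_k$. The box $T(x,R/4)$ is disjoint from $T_{R/4}\supset T_b$. So $\cL^*v=0$ there, and $H(x,R/4)\le CR^{1/4-n}$ by \eqref{tail}. Proposition~\ref{RH} and \eqref{split} with $s_0=R/8$ give
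\[
\Big(\fint_{Q(x,R/24)}\fm^q\Big)^{1/q}\le CR^{1/4-n}=CR^{-d-3/4}.
\]
Boundedly many such cubes cover $S_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Green}]
Since $W(1,0)\subset T_b$, Hardy's inequality gives \eqref{src}, and so $\|\nabla v\|_2\le C$. In each box $T(y,1/b)$ we have $\cL^*v=0$. Hence Proposition~\ref{RH} gives \eqref{near}, and Lemma~\ref{far} applies.
\end{proof}

\section{The Regularity problem}\label{S6}

In this section $B=0$. By transposition, Proposition~\ref{RH} and Lemma~\ref{far} then hold with the roles of $\cL$ and $\cL^*$ exchanged.

\begin{lemma}\label{atom}
There is $c_1>0$ such that the following holds for $q\ge2$ and $q\kappa\le c_1$. Let $f$ be Lipschitz, supported in a cube $Q$, with $|\nabla f|\le1$. Then its energy solution satisfies
\[
\int\cN(\nabla u)\,|\psi|\le C|Q|\inf_QM_{q'}\psi\qquad\text{for all measurable }\psi .
\]
\end{lemma}

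\begin{proof}
By scaling, assume $Q=Q(0,1)$. In view of \eqref{Sigma}, it suffices to prove \eqref{mol} for $\cN(\nabla u)$.

Let $F=\eta(t)P_t*f(x)$, where $\eta$ is smooth, equals $1$ near $0$, and vanishes for $t\ge1$. Then $F$ is supported in $\overline{T_2}$ and $|\nabla F|\le C$. So $\cN(\nabla F)$ is bounded and has bounded support. By \eqref{FS} and the first part of Lemma~\ref{LH2}, the oscillations of $\nabla F$ satisfy \eqref{H2} with a constant $C$ in place of $\kappa$.

The function $v=u-F\in\dot W_0^{1,2}$ solves $\di(A\nabla v+A\nabla F)=0$. It therefore satisfies the transposed form of \eqref{src}, and $\|\nabla v\|_2\le C$.

To obtain \eqref{near}, we make this equation homogeneous by adding one unknown. For $\Theta\ge1$ define a tensor acting on gradients of $\R^N\times\R$ valued functions by
\[
\mathbf A\nabla(w,w')=\big(A\nabla w+\Theta^{-1}(\partial_tw')A\nabla F,\ \nabla w'\big).
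\]
Then $\mathbf v=(v,\Theta t)$ solves $\di(\mathbf A\nabla\mathbf v)=0$ in $\R^n_+$ and vanishes on $\{t=0\}$.

The tensor $\mathbf A$ is within $C/\Theta$ of $\operatorname{diag}(A,I)$. For large $\Theta$ it therefore satisfies \eqref{LH} and \eqref{H1} with constants $\frac12\min\{\lambda,1\}$ and $\Lambda+2$. Since $A$ and $\nabla F$ are bounded, the oscillation of $A\nabla F$ on a box is controlled by the oscillations of the two factors. Hence $\mathbf A$ satisfies \eqref{H2} with $C(\kappa+1/\Theta)$ in place of $\kappa$.

Take $\Theta$ to be a large multiple of $q$, and take $c_1$ small. Then Proposition~\ref{RH}, for systems of size $N+1$, applies to $\mathbf v$ in every box $T(y,1)$. This gives \eqref{near} for $v$. Lemma~\ref{far} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $q=2p$. For large $C_0$, Lemma~\ref{atom} applies to the pulled back operator. By Section~\ref{SS:PT}, it suffices to show that $\|\cN(\nabla u)\|_p\le C\|\nabla f\|_p$.

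First let $0\ne f\in C_0^\infty(\R^d)$. We use the standard Calder\'on--Zygmund decomposition of a Sobolev function. The sets $O_k=\{M(\nabla f)>2^k\}$, $k\in\mathbb Z$, are open and bounded. Since
\[
|f(x)-f(y)|\le C|x-y|\big(M(\nabla f)(x)+M(\nabla f)(y)\big),
\]
the restriction of $f$ to $\R^d\setminus O_k$ has an extension $f_k$ with Lipschitz constant $C2^k$. For large $k$ we have $f_k=f$. For very negative $k$ the set $O_k$ contains $\operatorname{supp}f$, and we take $f_k=0$.

Let $Q_{kj}$ be the Whitney cubes of $O_k$, with a subordinate smooth partition of unity $\chi_{kj}$. Put $f_{kj}=\chi_{kj}(f_{k+1}-f_k)$. Since $f_{k+1}-f_k$ vanishes off $O_k$, we have $|\nabla f_{kj}|\le C2^k$. Also, $f_{kj}$ is supported in $2Q_{kj}$.

The sum $f=\sum_{k,j}f_{kj}$ involves finitely many $k$ and converges in $W^{1,2}(\R^d)$. So the energy solutions satisfy $\nabla u=\sum\nabla u_{kj}$ in $L^2$, and $\cN(\nabla u)\le\sum\cN(\nabla u_{kj})$. By Lemma~\ref{atom},
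\[
\int\cN(\nabla u)|\psi|\le C\sum_k2^k\int_{O_k}M_{q'}\psi\le C\int M(\nabla f)\,M_{q'}\psi\le C\|\nabla f\|_p\|\psi\|_{p'},
\]
because $p>1$ and $p'>q'$. This is the desired estimate.

A general $f\in\dot B^{2,2}_{1/2}$ with $\nabla f\in L^p$ can be approximated, modulo constants, by $C_0^\infty$ functions in both seminorms (truncate first in frequency and then in space). The gradients of the corresponding solutions converge in $L^2$, and Fatou's lemma finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

We first construct a singular distribution $\nu$ on the line. We then find an adjoint solution, vanishing on the boundary, whose conormal derivative is $\nu$. All objects depend only on $t$ and one horizontal variable, written $x$.

Let $\varepsilon$ be small. For (i) take $\zeta=\varepsilon$ and $m=4$. For (ii) and (iii) take $\zeta=i\varepsilon$, and let $m$ be the least even integer with $m\ge8/\varepsilon^2$. Constants are independent of $\varepsilon$ and $m$ in Steps 1--3.

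\smallskip\noindent{\it Step 1: the distribution.}
Let $\mathcal I_0=\{[0,1)\}$. Given $\mathcal I_k$, cut each $I\in\mathcal I_k$ into $m$ equal intervals, on which $s_k$ takes the successive values
\[
0,\ 1,\ -1,\ \dots,\ 1,\ -1,\ 0 .
\]
Put $s_k=0$ off $K_k=\bigcup\mathcal I_k$. Let $\mathcal I_{k+1}$ consist of the subintervals on which $s_k\ne0$. Define
\[
w_0=1,\qquad w_{k+1}=(1+\zeta s_k)w_k .
\]
Then $w_k$ is constant on the intervals of the grid $m^{-k}\mathbb Z$. Its jumps lie in the set $\mathcal J_k$ of endpoints of intervals from $\mathcal I_1,\dots,\mathcal I_k$.

The ratio of the values of $w_k$ on two adjacent grid intervals is $1+O(\varepsilon)$. Indeed, once their common endpoint has become a grid point, both intervals lie in first or last subintervals, and $s_j$ vanishes there.

The difference $w_{j+1}-w_j$ has a primitive supported in $K_j$ and bounded by $\varepsilon m^{-j-1}|w_j|$. Since $|w_j|\le(1+\varepsilon)^j$, the limit $\nu=\lim w_k$ exists in the sense of distributions.

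Given $(t,x)$, define $k=k(t)$ by $m^{-k-1}<t\le m^{-k}$, with $k=0$ for $t>1$. Set
\[
\gamma(t,x)=\mathbf 1_{\{\dist(x,\mathcal J_k)<2t\}}+\frac{m^{-k-1}}t\,\mathbf 1_{\{\dist(x,K_k)<2t\}}\le2 .
\]
We claim that, if $\psi$ is supported in $(x-2t,x+2t)$ and $|\psi'|\le t^{-2}$, then
\begin{equation}\label{test}
\Big|\langle\nu,\psi\rangle-w_k(x)\int\psi\Big|\le C\varepsilon\gamma(t,x)|w_k(x)| .
\end{equation}
On the support of $\psi$ we have $|w_k-w_k(x)|\le C\varepsilon|w_k(x)|$, and this difference vanishes unless $\dist(x,\mathcal J_k)<2t$. For $j\ge k$, integration by parts gives
\[
\Big|\int(w_{j+1}-w_j)\psi\Big|\le C\varepsilon\,t^{-1}m^{-j-1}(1+\varepsilon)^{j-k}|w_k(x)| ,
\]
and this integral vanishes unless $\dist(x,K_k)<2t$. Summing over $j\ge k$ proves \eqref{test}.

\smallskip\noindent{\it Step 2: the Carleson bound.}
We claim that, for all $y\in\R$ and $r>0$,
\begin{equation}\label{gam}
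\int_0^r\int_{y-r}^{y+r}\gamma(t,x)^2\,\frac{dx\,dt}t\le Cmr .
\end{equation}
The first term of $\gamma$ is supported in the union of the regions $\{|x-e|<2t,\ t\le|I|\}$, where $e$ is an endpoint of some $I\in\bigcup_j\mathcal I_j$. Each such region has $dx\,dt/t$ measure $4|I|$. The part of the second term associated with $I\in\mathcal I_k$ contributes at most
\[
\int_{m^{-k-1}}^\infty\Big(\frac{m^{-k-1}}t\Big)^2(|I|+4t)\,\frac{dt}t\le C|I| .
\]
An interval with $|I|\le r$ matters only if it lies in $(y-4r,y+4r)$. The total length of such intervals is at most $8r\sum_{j\ge0}(1-2/m)^j=4mr$.

It remains to consider intervals with $|I|>r$. Their endpoints lie in a grid of mesh greater than $r$. So at most seven distinct endpoints matter, and each contributes at most $4r$. In the second term, only one generation with $m^{-k}>r$ occurs for $t<r$, and it contributes at most $r$. This proves \eqref{gam}.

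\smallskip\noindent{\it Step 3: the coefficients.}
Let $P$ be the one-dimensional kernel of Section~\ref{SS:PT}, and let $R(x)=xP(x)$. Then $\int R=0$ and $\partial_tP_t=-\partial_xR_t$. Put
\[
w=P_t*\nu,\qquad v=tw,\qquad J=(w,\ R_t*\nu,\ 0,\dots,0),\qquad e=J-\nabla v .
\]
Then $\di J=0$. Every entry of $t\nabla w$, $e$, $t\nabla e$ and $t\nabla^2v$ has the form $\Psi_t*\nu$, with $\Psi\in C_0^\infty(-1,1)$ of mean zero. Hence \eqref{test} gives, throughout the ball $B_{t/2}(X)$ with $X=(t,x)$,
\begin{equation}\label{small}
|w-w_k(x)|+|\nabla v-w_k(x)e_0|+|e|+t|\nabla e|+t|\nabla^2v|\le C\varepsilon\gamma(X)|w_k(x)| .
\end{equation}
In particular, $|w|$ and $|\partial_tv|$ are at least $|w_k(x)|/2>0$ there.

For (i) and (ii), regard $G=\nabla v$ and $e$ as real vectors in $\R^{N\times n}$, with $N=1$ or $N=2$ respectively. Define the symmetric tensor
\[
A=I+\frac{e\otimes G+G\otimes e}{|G|^2}-\frac{(e\cdot G)\,G\otimes G}{|G|^4}.
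\]
For (iii), define a complex matrix by $A^T\xi=\xi+\xi_0\,e/\partial_tv$, and use bilinear pairings below. In all cases $A$ is smooth and
\[
A^T\nabla v=J .
\]
By \eqref{small}, $|A-I|+t|\nabla A|\le C\varepsilon\gamma(X)$ on $B_{t/2}(X)$. So \eqref{gam} gives $\|\mu'\|_{\mathcal C}\le C\varepsilon^2m$. These are the bounds stated in the theorem.

Finally, $|w|+|J|+|\nabla v|\le C(1+\varepsilon)^{k(t)}\le C(1+t^{-1/4})$. Thus $J$ and $\nabla v$ are locally square integrable up to the boundary, and $v$ has zero trace.

\smallskip\noindent{\it Step 4: failure of solvability.}
Suppose that the $L^p$ Dirichlet problem is solvable for some $p\in(1,\infty]$. Let $u$ be the energy solution with datum $f\in C_0^\infty(Q(0,3))$. Choose a smooth $\chi$ equal to $1$ on $\{|X|_\infty\le5\}$ and supported in $\{|X|_\infty<6\}$.

Since $\di J=0$, the integral $\int J\cdot\nabla(\chi u)$ depends only on the trace $f$ of $\chi u$. Computing it with a smooth extension of $f$ shows that it equals $-\langle\nu\otimes1,f\rangle$. Subtracting $\int A\nabla u\cdot\nabla(\chi v)=0$, we get
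\begin{equation}\label{pair}
|\langle\nu\otimes1,f\rangle|\le C\int|\nabla\chi|\big(|J||u|+|v||\nabla u|\big)\le C\|u\|_{W^{1,2}(T_6\setminus\overline{T_5})} .
\end{equation}

Let $0\le\eta\le1$ be smooth, equal to $1$ on $\{5\le|X|_\infty\le6\}$, and supported in $\{4<|X|_\infty<7\}$. The trace of $u$ vanishes near $\operatorname{supp}\eta$. Lemma~\ref{Cacc} and H\"older's inequality give
\[
\|\nabla(\eta^{n+1}u)\|_2\le C\|\eta^nu\|_2\le C\|\eta^{n+1}u\|_{2n/(n-1)}^{n/(n+1)}\,\|u\|_{L^1(T_7)}^{1/(n+1)} .
\]
By Sobolev's inequality the first factor on the right can be absorbed. So the right side of \eqref{pair} is at most
\[
C\|u\|_{L^1(T_7)}\le C\|\tilde N_au\|_{L^1(Q(0,14))}\le C\|f\|_p .
\]
Taking $f$ of product form, we find that $|\langle\nu,f_1\rangle|\le C\|f_1\|_p$ for all $f_1\in C_0^\infty(-3,3)$. By duality, $\|P_t*\nu\|_{L^{p'}(0,1)}$ is bounded for $t\le1$.

On the other hand, \eqref{small} gives
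\[
\int_0^1|w(m^{-k},x)|^{p'}dx\ge2^{-p'}\int_{K_k}|w_k|^{p'}=2^{-p'}\Big[\Big(1-\frac2m\Big)\frac{|1+\zeta|^{p'}+|1-\zeta|^{p'}}2\Big]^k .
\]
In case (i), if $p\le1+\varepsilon/3$ then $p'\ge3/\varepsilon$, and the bracket exceeds $\frac14(1+p'\varepsilon)\ge1$. In cases (ii) and (iii), for every $p'\ge1$ the bracket is at least $(1-\varepsilon^2/4)\sqrt{1+\varepsilon^2}>1$. Letting $k\to\infty$ gives a contradiction. \qed

\section{Proof of Corollary \ref{C1}}\label{S8}

The operator \eqref{Lame} has the form \eqref{ES} with $B=0$ and
\[
A_{ij}^{\alpha\beta}=\boldsymbol\mu\,\delta_{ij}\delta_{\alpha\beta}+\boldsymbol\lambda\,\delta_{i\alpha}\delta_{j\beta}+\boldsymbol\mu\,\delta_{i\beta}\delta_{j\alpha},
\]
where the components of $u$ are now indexed by $0,\dots,n-1$. For $\xi,\eta\in\R^n$,
\[
A_{ij}^{\alpha\beta}\xi_i\xi_j\eta^\alpha\eta^\beta=\boldsymbol\mu|\xi|^2|\eta|^2+(\boldsymbol\lambda+\boldsymbol\mu)(\xi\cdot\eta)^2\ge\min\{\boldsymbol\mu,\boldsymbol\lambda+2\boldsymbol\mu\}|\xi|^2|\eta|^2 .
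\]
So \eqref{LH} holds with $\lambda=\mu_0$. The oscillation of $A$ on any ball is at most a dimensional constant times that of $(\boldsymbol\lambda,\boldsymbol\mu)$. Theorems~\ref{T1} and~\ref{T2} therefore apply. \qed

\end{document}
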